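# Exact degree thresholds for tiling multipartite graphs with $K_{h,\dots,h}$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be an $r$-partite graph with classes $V_1,\dots,V_r$ of size $N$. Let $\delta^*(G)$ be the least number of neighbours that a vertex has in a class other than its own. A *tile* is a copy of $K_r(h)$, the complete $r$-partite graph with parts of size $h$. For $h\mid N$, let $f_r(N,h)$ be the least $f$ such that $\delta^*(G)\ge f$ forces a perfect tiling.

**Previous results.** For large $N$, Zhao [13] determined $f_2(N,h)$, and Keevash and Mycroft [6] determined $f_r(N,1)$. For $r=3$ and $h\ge2$, the best bounds are those of Martin and Zhao [11], published in full by Hogenson, Martin and Zhao [5]:

- if $6\mid N/h$, then $f_3=2N/3+h-1$;
- if $3\nmid N/h$, then $f_3-h\lceil 2N/(3h)\rceil\in\{h-2,h-1\}$;
- if $N/h\equiv3\pmod 6$, then $2N/3+h-1\le f_3\le 2N/3+2h-1$.

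For $r\ge4$ and $h\ge 2$, the best upper bound I know of is $(1-1/r)N+o(N)$, due to Martin and Skokan [10].

**Theorem 1.** *Fix $r\ge3$ and $h\ge2$. Let $N=(rq+\rho)h$ be sufficiently large, where $0\le\rho<r$.*

**(I)** *If $\rho h\ge r$, then $f_r(N,h)=N-qh+h-2$.*

**(II)** *If $\rho h<r$, and $\rho>0$ or $rq$ is even, then $f_r(N,h)=N-qh+h-1$.*

**(III)** *If $\rho=0$ and $rq$ is odd, put $f^+=N-qh+h-2+\lceil h/r\rceil$. Then*
$$\max\{N-qh+h-1,\ f^+-(2r^2-2r+1)\}\le f_r(N,h)\le f^+.$$

So the threshold is determined for all large $N$ whenever $r$ is even or $h\le r$. The exact value remains open only in (III) with $h>r$, where the gap is bounded independently of $h$.

For $r=3$, the theorem settles the second case of [5, 11]. The lower value is correct, except when $h=2$ and $N/h\equiv1\pmod 3$. In the third case the theorem gives
$$2N/3+h+\lceil h/3\rceil-15\le f_3\le 2N/3+h+\lceil h/3\rceil-2,$$
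so neither earlier bound is sharp for large $h$.

Every $r$-colourable graph on $h$ vertices tiles $K_r(h)$. We therefore obtain, for all $r\ge 3$, a multipartite analogue of the Komlós–Sárközy–Szemerédi theorem [7].

**Corollary 2.** *Let $H$ be an $r$-colourable graph on $h$ vertices, and let $N$ be a large multiple of $h$. If $\delta^*(G)\ge(1-1/r)N+2h$, then $G$ has an $H$-factor.*

**Ideas taken from elsewhere.** The decomposition into layers adapts the row decomposition of [6]. The use of stars and of sparse graphs without short cycles comes from [11, 13]. The parity obstruction is Catlin's [1]. Lemma 4 is a stability version of a linear programming argument in [9]. Lemma 6 uses absorption [12] with reachability and lattices [4, 8].

## 2. Lower bounds

We need regular bipartite graphs of prescribed bounded degrees between prescribed pairs of sets of a common large size $m$, whose union has no $C_3$ or $C_4$. Identify each set with $\mathbb Z_m$ and use matchings $x\mapsto x+5^t$, with a different $t$ for each matching. A cycle of length at most four would use each matching equally often in both directions, which is impossible.

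We call the prescribed pairs *sparse*. In each construction, all other pairs of vertices from different classes are adjacent. A *layer* consists of one set (a *cell*) from each class, with all pairs sparse. A tile meets a layer either inside one cell or in a star whose leaves lie in one cell.

**The case $\rho h<r$.** Take one layer with cells of size $qh+1$ and $(h-1)$-regular pairs. Then $\delta^*=N-qh+h-2$. A tile has at most $h$ vertices in the layer, and the layer has more than $N$ vertices. So there is no perfect tiling.

**The case $\rho h\ge r$.** Take $r-1$ layers with cells of size $qh+1$ and $(h-2)$-regular pairs. The last layer has cells of size $qh+1+\rho h-r$ and $(h-2+\rho h-r)$-regular pairs. Then $\delta^*=N-qh+h-3$.

A tile has at most $h+1$ vertices in the last layer and at most $h$ in each other layer. Suppose it meets two cells of layer 1. Then it has at most $h-1$ vertices there, so all these bounds are attained. Each of layers $2,\dots,r$ then contains a whole part of the tile. Only one part is left for layer 1, a contradiction. Hence covering layer 1 takes at least $r(q+1)>N/h$ tiles.

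**Case (III).** Put $c=2r(r-1)+2$. By the first construction we may assume $\lceil h/r\rceil>c$. Put $a=\lceil h/r\rceil-2$, so that $ra\le h-r-1$.

Class $V_i$ consists of cells $A_i^1,\dots,A_i^{r-2},S_i,T_i$ of size $qh-a$ and $ra$ extra vertices. The sparse pairs are $(A_i^j,A_k^j)$ and $(S_i,T_k)$ for $i\ne k$, and all are $(h-c)$-regular. Then $\delta^*=f^+-c$. Suppose there is a perfect tiling. It has $rq$ tiles.

Each tile has at most $h$ vertices in layer $j$, and the shortfalls sum to $ra\le h-4$. So each tile has at least two vertices in exactly one cell of the layer, which it *owns*. It has at most one further vertex in the layer, a *layer guest*. A guest causes a shortfall of at least $c-1$, so each layer has at most $ra/(c-1)\le a/4$ guests.

It follows that each layer cell has at least $q$ owners, and hence exactly $q$. Each owner has at least $h-5a/4>h/2$ vertices in that cell. Thus each tile has $r-2$ *layer parts*, whose main cells are the cells it owns, and two other parts, its *core parts*.

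A core part in $V_i$ has at least $h-ra-(r-2)\ge3$ vertices in $S_i\cup T_i$. Since the sparse pairs have no $C_4$, the two core parts of a tile lie mainly in cells with the same letter. Each has at most one vertex with the other letter, a *core guest*.

Call a vertex *foreign* if it is outside the main cell of its part. Let $g_1$ and $g_2$ be the numbers of layer guests and core guests. The layer parts contain $r(r-2)a+g_1$ foreign vertices. Therefore the core parts contain at most $2ra+g_2+r(r-2)a+g_1$. Each core guest forces at least $c$ foreign vertices in the other core part of its tile. Hence
$$(c-1)g_1\le r(r-2)a,\qquad cg_2\le r^2a+g_1+g_2 .$$
Adding these gives $g_1+g_2\le a$.

Each class contains $2q$ core parts. The $S$-parts come in pairs and $rq$ is odd. So, by symmetry, we may assume that $V_1$ contains at most $q-1$ $T$-parts. At least $h-a$ vertices of $T_1$ are then core guests or lie in layer parts. Thus $h-a\le g_2+(r-2)a+g_1$, which gives $h\le ra$, a contradiction. ∎

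## 3. The structure of a counterexample

In regimes (I), (II), (III) respectively, put
$$b=qh+1,\qquad b=qh,\qquad b=qh+1-\lceil h/r\rceil .$$
Put $n=N/r$ and $\lambda=N-rb\ge0$. We must find a perfect tiling under the hypothesis
$$\text{every vertex has at most } b-h+1 \text{ non-neighbours in each other class.}\tag{1}$$
Suppose there is a sequence of counterexamples in one regime with $N\to\infty$. Take each of them edge-minimal subject to (1).

**Conventions.** Limits and the symbols $o,O,\Omega$ are taken along a fixed non-principal ultrafilter. Assertions about the finite graphs are made for a set of indices in that ultrafilter.

We give the ultraproduct the Loeb measure $\mu(Y)=\lim|Y|/n$, and its powers the corresponding Loeb measures. Fubini's theorem holds, and every measurable set agrees up to a null set with the ultraproduct of a sequence of sets [2]. In this section we ignore null sets.

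A pair of sets is *empty* if its edges form a null set, and *full* if its non-edges do.

We also use supersaturation [3]. A $k$-partite $k$-graph with parts of size $O(n)$ and $\Omega(n^k)$ edges contains $\Omega(n^{s_1+\dots+s_k})$ complete $k$-partite subgraphs with any fixed part sizes $s_1,\dots,s_k$.

A *$p$-system* on an index set $I$ consists of sets $X_i\subseteq V_i$ $(i\in I)$ of measure $p$, such that each vertex $x$ of the system has a non-neighbourhood $Z_k(x)$ of measure at most 1 in each other $X_k$. Any $t<p$ vertices then have a common neighbourhood of measure at least 1 in every class they miss.

From now on, a *layer* on $I$ is a family of pairwise empty sets of measure 1, one in each class. Each set of a layer is full to everything outside the layer in the other classes. Hence two layers on $I$ are equal or disjoint when $|I|\ge2$.

The next lemma holds for any sequence of graphs.

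**Lemma 3.** *Let $X$ be a $p$-system on at least $p+1$ classes. If its copies of $K_{p+1}$ form a null set, then $X$ is a union of $p$ layers.*

*Proof.* The case $p=1$ is trivial, so let $p\ge2$. For almost every $K_p$, the non-neighbourhoods of its vertices partition each class it misses. Every vertex or edge missing class $k$ extends to a positive measure of copies of $K_p$ missing class $k$. Hence $\mu(Z_k(x))=1$ for almost every $x$, and $Z_k(x)\cap Z_k(y)$ is null for almost every edge $xy$.

By Fubini, almost every vertex $z$ is *good*: its sets $Z_k(z)$ have measure 1 and are pairwise empty. Take a good $z\in X_1$ and put $L_k=Z_k(z)$ for $k\neq 1$. Take a good $y\in L_2$ with $Z_k(y)=L_k$ for all $k\ge3$, and put $L_1=Z_1(y)$. All pairs $(L_k,L_l)$ are now known to be empty except $(L_1,L_2)$. A typical good vertex of $L_3$ shows that this pair is empty too.

So $L$ is a layer. The rest is a $(p-1)$-system whose copies of $K_p$ form a null set, and induction applies. ∎

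**Lemma 4.** *For $2\le p\le r$ and $\alpha>0$ there is $\gamma>0$ such that the following holds for large $m$. Let $R$ be $r$-partite with classes of size $m$. Suppose each vertex has at most $(1+\gamma)m/p$ non-neighbours in each other class. Then $R$ has a perfect fractional $K_p$-tiling, or there are sets of size $\lfloor m/p\rfloor$, one in each class, with pairwise densities at most $\alpha$.*

*Proof.* Take counterexamples with $\gamma\to0$ and $m\to\infty$. In this proof $n=m/p$. Let $D=n+o(n)$ be an integer, at least $n$, that bounds the numbers of non-neighbours.

By Farkas' lemma there are vertex weights with negative total such that every $K_p$ has non-negative weight. Sort each class by increasing weight. For $0\le t<p$, let $a_{i,t}$ be the weight in position $tD+1$ of class $i$. Choosing a clique greedily shows that
$$\sum_{t=0}^{p-1}a_{i_t,t}\ge0\quad\text{for all distinct } i_0,\dots,i_{p-1}.\tag{2}$$
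If $a_{i,p-1}=a_{i,0}$ for all $i$, averaging (2) contradicts the negative total. So we may scale to make $\max_i(a_{i,p-1}-a_{i,0})=1$.

A vertex of class $i$ with position in $(tD,(t+1)D]$ exceeds $a_{i,t}$ by a non-negative *surplus*. The total weight is $n\sum_{i,t}a_{i,t}+o(n)$ plus the total surplus. Hence every sum in (2) is $o(1)$, and the total surplus is $o(n)$.

Interchanging two consecutive indices in (2) shows that $g_t=\lim(a_{i,t}-a_{i,t-1})$ does not depend on $i$. Let $t\ge1$ be least with $g_t>0$. Let $Y_i$ consist of the vertices among the first $tD$ of class $i$ that have weight at most $a_{i,0}+g_t/(2p)$. Then $|Y_i|=tn+o(n)$.

A $K_{t+1}$ in $\bigcup Y_i$ would extend greedily to a $K_p$ of weight at most $g_t/2-g_t+o(1)<0$. So there is none, and Lemma 3 gives a layer. This contradicts the choice of the counterexamples. ∎

Return to $G$. Choose as many disjoint layers $A^j=(A^j_1,\dots,A^j_r)$ as possible, say $r-p$ of them. What remains is the *core* $X$, a $p$-system containing no layer.

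We claim that $p\ne1$. By minimality, every edge between $X_i$ and $X_k$ has an end that attains equality in (1) towards the other class. If $p=1$, almost every such end has a null neighbourhood in the other core set. Then $X$ itself would be a layer.

For $p\ge2$, call $X_i$ (or class $i$) *split* if it has a partition into sets $S,T$ of positive measure with the following property: for almost all $(x,y)\in S\times T$, the copies of $K_{p-1}$ in $X\cap N(x)\cap N(y)$ form a null set.

For $2\le p<r$, call subsets of two different $X_i$ *joined* if the copies of $K_{p+1}$ in $X$ that meet both have positive measure. Classes $i,k$ are *twins* if $X_i$ and $X_k$ are not joined.

**Lemma 5.**

(a) *If $X_i=S\cup T$ is split, then $p=2$ and the two "halves" $S,T$ have measure 1. Each other $X_k$ is partitioned into sets $S[k],T[k]$ of measure 1, with $(S,S[k])$ and $(T,T[k])$ empty. If $X_k$ is split, these sets are its halves.*

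(b) *Twins are split. Their halves can be paired so that paired halves have the same neighbourhood in every third class.*

(c) *If $2\le p<r$, every half and every unsplit $X_i$ is joined to some $X_k$. For two split classes that are not twins, both full pairs of halves are joined.*

*Proof.* (a) First let $p=2$. For almost all $(x,y)\in S\times T$, the neighbourhoods of $x$ and $y$ in $X_k$ are disjoint, and hence complementary. So the neighbourhood is almost everywhere constant on $S$, and likewise on $T$. The degree bound gives $\mu(S),\mu(T)\le1$, and the assertions follow.

Now suppose $p\ge3$, and let $i=1$. Consider a typical pair $(x,y)\in S\times T$. Its common neighbourhood has measure exactly $p-2$ in every other $X_k$. Otherwise we could choose a positive measure of copies of $K_{p-1}$ greedily, ending in $X_k$. By Lemma 3, $X\setminus X_1$ is partitioned into $Z(x)=\bigcup_kZ_k(x)$, $Z(y)$, and $p-2$ layers on $\{2,\dots,r\}$.

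Since $p>2$, counting non-edges shows that
$$\text{no subset of } X_2 \text{ of measure 2 contains } Z_2(x) \text{ for almost all } x\in X_1.\tag{3}$$
So $X\setminus X_1$ contains at least $p-1$ layers on $\{2,\dots,r\}$. Call $p-1$ of them $L^1,\dots,L^{p-1}$, and call the remainder $L^p$. For almost all $(x,y)$, the set $Z(x)\cup Z(y)$ is the union of two of the $L^a$.

Suppose a positive measure of vertices $x$, say in $S$, have $Z(x)$ equal to no $L^a$. Fix a typical such $x$. Then $Z(x)$ meets exactly two of the sets, say $L^a$ and $L^{a'}$. For almost all $y\in T$ we have $Z(y)=(L^a\cup L^{a'})\setminus Z(x)$, which also meets both. Hence $Z(x')\subseteq L^a\cup L^{a'}$ for almost all $x'\in S$, contradicting (3).

So almost every $Z(x)$ equals some $L^a$. Each value is taken on a set of measure at most 1, hence exactly 1. This extends $L^1$ to a layer in $X$, a contradiction.

(b) Apply Lemma 3 to every set of $p+1$ classes containing the twins $i,k$. The resulting partitions are consistent, because they are determined by the pair $(X_i,X_k)$ and the non-neighbourhoods of vertices of $X_i$. If $p\ge3$, any two classes occur together in such a set, so $X$ contains a layer. Thus $p=2$, and the partitions give the required halves.

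(c) If the half $S$ is joined to nothing, then $T$ and the sets $T[k]$ form a layer. An unsplit class has no twin, by (b). Finally, if two subsets of $X_l$ of measure 1 intersect in positive measure, then so do their complements. So if one full pair of halves is joined, the other is too. ∎

## 4. Cells and a sufficient condition

The *cells* are the sets $A^j_i$, the halves, and the unsplit sets $X_i$. Cells of the first two kinds are *atoms*. An atom $C\subseteq V_i$ has a *shadow* $C[k]$ in each other class, where $A_i^j[k]=A_k^j$. The pair $(C,C[k])$ is empty, while $(C,V_k\setminus C[k])$ and $(V_i\setminus C,C[k])$ are full. We write $S_i,T_i$ for the halves of a split class.

We are in the *Catlin case* if all classes are split and the halves can be named so that all pairs $(S_i,S_k)$ are full. In that case we name them so.

Put $\kappa_1=2r^2h$ and $\kappa_2=(r+1)^r\kappa_1$. Take $\kappa$ large in terms of $r,h$. Then take $\varepsilon>0$ small in terms of $\kappa$ and the positive clique densities between cells.

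Represent the cells and shadows by finite sets. A vertex is *typical* for a cell or shadow $Y$ of its class if, for every cell or shadow $Z$ in another class:

- it has at most $\varepsilon n$ neighbours in $Z$ when $(Y,Z)$ is empty;
- it has at most $\varepsilon n$ non-neighbours in $Z$ when $(Y,Z)$ is full.

No vertex is typical for two cells. Replace each cell by the set of all vertices typical for it. Replace each shadow that is not a cell by the vertices of the cell containing it that are typical for it. Each set changes by $o(n)$ vertices, and the two bounds now hold for all its vertices with $2\varepsilon n$.

The $o(n)$ vertices in no cell are *exceptional*. By (1), a vertex of the class of an atom is typical for it if it has at most $\varepsilon n/2$ neighbours in each of its shadows. Hence
$$\begin{gathered}\text{an exceptional } u\in V_i \text{ has at least } \varepsilon n/3 \text{ neighbours}\\ \text{in some shadow of each atom of } V_i.\end{gathered}\tag{4}$$

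Consider integer vectors indexed by cells, with unit vectors $e_C$. Let $\Lambda$ be the lattice of vectors whose class sums and layer sums all have one common value. In the Catlin case we also require the sum over $S_1,\dots,S_r$ to be even.

**Lemma 6.** *Delete $o(n)$ vertices, including all exceptional ones. If the vector of remaining cell sizes lies in $h\Lambda$, then the remaining graph has a perfect tiling.*

*Proof.* If $p=0$, regard one layer as a core with $p=1$. A *core type* is a set of $p$ core cells spanning a positive measure of copies of $K_p$. Any $p$ classes contain one. A *piece* is a $K_p(h)$ whose parts lie in the cells of a core type.

*Step 1: balancing.* Divide the cell sizes by $h$ and form an $r\times r$ matrix. It has a row for each class, a column for each layer, and $p$ columns among which the core totals are dealt cyclically. All line sums are equal.

Subtract the least entry $t$ from every entry. The result is a sum of $o(n)$ permutation matrices. For each of them, remove a tile consisting of a piece and $h$ vertices from each indicated layer cell. Now every layer cell has size $th$, every $X_i$ has size $pth$, and the size vector is still in $h\Lambda$.

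*Step 2: tiling the core with pieces.* This is trivial for $p=1$, so let $p\ge2$.

The core size vector is $h$ times an integer combination of core types. This is clear if $p=r$. If $p<r$ and no class is split, the types generate all vectors with sum divisible by $p$. If some class is split, the types are the edges of a graph on the core cells. This graph consists of two copies of $K_r$ in the Catlin case. Otherwise it is connected and contains a triangle, by Lemma 5. Either way, its edges generate all vectors with even sum on each component.

We next claim that there is a constant $\ell$ with the following property. Any $x,y$ in the same core cell have $\Omega(n^\ell)$ *connectors*, uniformly in $x,y$. A connector is an $\ell$-set $Q$ such that both $Q+x$ and $Q+y$ can be tiled with pieces.

Call $x,y$ *close* if $X\cap N(x)\cap N(y)$ contains at least $\beta n^{p-1}$ copies of $K_{p-1}$, each with at least $n/2$ common neighbours in the cell of $x,y$. Here $\beta$ is a small constant. By supersaturation, close pairs have $\Omega(n^{ph-1})$ connectors of size $ph-1$. Any two vertices of a half are close.

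Consider an unsplit $X_i$. Each vertex has $\Omega(n^{p-1})$ copies of $K_{p-1}$ in its core neighbourhood, each with $n-o(n)$ extensions in $X_i$. So it is close to at least $cn$ vertices, for a constant $c>0$ and all small $\beta$. Since $X_i$ is unsplit, we can choose $\beta$ so that every bipartition with both sides of size at least $cn/2$ is crossed by $\beta n^2$ close pairs.

Now fix $x$ and consider the vertices joined to $x$ by $\Omega(n^{s-1})$ walks of close pairs of some length $s\le s_0$. This set grows by a fixed multiple of $n$ each time $s_0$ increases, until it misses fewer than $cn/2$ vertices. One more step reaches every vertex. Concatenate connectors along these walks, and pad with pieces to a common size. This proves the claim.

Call a set *shaped* if it consists of $h$ vertices from each cell of a core type. Given a shaped set $Y$, take a piece of the same type and disjoint connectors between corresponding vertices. The union $Q$ of the piece and the connectors *absorbs* $Y$: both $Q$ and $Q\cup Y$ can be tiled. Thus every shaped set has $\Omega(n^{\ell'})$ absorbers of a fixed size $\ell'$.

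Choose constants $\xi\ll\theta\ll\gamma\ll\alpha\ll1$. Select each $\ell'$-set with probability $\theta n^{1-\ell'}$, and discard intersecting sets and non-absorbers. By the Chernoff and Markov inequalities, we can obtain $O(\theta n)$ disjoint absorbers, with $\Omega(\theta n)$ for every shaped set. Set them aside, together with a reserve of $\lfloor\gamma n\rfloor$ pieces of each type. For every piece used so far, remove $r-1$ further pieces on the cyclic shifts of its set of classes. The remaining core classes have equal size $pn-O(\gamma n)$.

Apply the degree form of the regularity lemma, with parameters much smaller than $\xi$ and with clusters inside cells. Since $X$ has no layer, any sets of size $\lfloor n\rfloor$, one in each $X_i$, span $\Omega(n^2)$ edges. This excludes the second outcome of Lemma 4 for the reduced graph, which therefore has a perfect fractional $K_p$-tiling. Embedding pieces greedily according to its weights covers all but $\xi n$ vertices.

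The leftover vector is $h$ times an integer combination of core types, with coefficients $O(\xi n)$. Add reserve pieces to the leftover to cancel the negative coefficients. The result splits into $O(\xi n)$ shaped sets, which we absorb.

*Step 3: adding the layers.* There are $rt$ pieces. Each misses $r-p$ classes, and each class is missed by $(r-p)t$ pieces. In this incidence graph, split each class into $t$ vertices of degree $r-p$ and apply König's edge-colouring theorem. This assigns to each piece one cell from each layer, one in each missing class. Every layer cell is assigned to $t$ pieces.

Process the layer cells in turn. Divide the cell into $t$ sets of size $h$, and match these to its $t$ partial tiles. By typicality, the compatibility graph has minimum degree $t-O(\varepsilon n)\ge t/2$. So Hall's theorem gives the matching. ∎

## 5. Moves

A *labelled tile* is a tile together with cells $C_i\subseteq V_i$ $(1\le i\le r)$ such that $\sum e_{C_i}\in\Lambda$. We say that it *moves* each of its vertices in $V_i\setminus C_i$ to $C_i$. This is only bookkeeping, and the cells themselves do not change.

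The *state* of a family of disjoint labelled tiles is the vector of cell sizes after all its moves. It is congruent modulo $h\Lambda$ to the vector of uncovered cell sizes. By Lemma 6, it suffices to achieve the following.

**Goal.** *Find $o(n)$ disjoint labelled tiles that cover the exceptional vertices and have state in $h\Lambda$.*

When we describe a tile, each part not mentioned consists of $h$ vertices from one cell. These cells complete the label, using the remaining layers and a core type.

**(M0)** *An exceptional $u\in V_i$ can be moved to any cell of $V_i$ if $p=0$, and to any core cell of $V_i$ if $p\ge2$.*

Consider the atoms of $V_i$ other than the target. There are at most $r-1$ of them. Say that class $k$ *accepts* $C$ if $u$ has at least $\varepsilon n/3$ neighbours in $C[k]$. Each class $k\ne i$ accepts all but at most one atom by (1), and each atom is accepted by some class by (4). Hall's theorem assigns distinct accepting classes to these atoms.

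The chosen shadows and the target are pairwise full. If the target is an unsplit $X_i$, also take copies of $K_{p-1}$ in $N(u)$ greedily from the remaining $p-1$ core classes. Supersaturation gives the tile.

**(M1)** *If $2\le p<r$, a vertex can be moved from any core cell to any layer cell of the same class.*

By Lemma 5(c) there are $\Omega(n^{p+1})$ copies of $K_{p+1}$ through the core cell. Use one vertex of that cell, $h-1$ vertices of the layer cell, and $h$ vertices from each of the other $p$ core cells.

In both (M0) and (M1), the tile can avoid any $o(n)$ previously used vertices.

An *$s$-star* is a star with $s$ leaves.

**Lemma 7.** *Let $Y,Z$ be sets of size $n+o(n)$ in different classes. Suppose each vertex of $Y$ has at most $\sqrt\varepsilon\, n$ neighbours in $Z$. Suppose all but $n/(10h)$ vertices of $Z$ have at least $t=o(n)$ neighbours in $Y$. If $1\le s\le\min(t,h)$, then any set $W$ of at most $\kappa(t-s+1)$ vertices is avoided by an $s$-star with centre in $Y$ and leaves in $Z$.*

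*Proof.* Keep exactly $t$ edges at each of those vertices of $Z$. At most $\sqrt\varepsilon\, n|W|$ of them meet $W$. Since $t\le h(t-s+1)$, at least $(s-1)n+(t-s+1)n/2>(s-1)|Y|$ edges remain. ∎

An atom $C$ is *loose* if every set of at most $\kappa\max(1,|C|-b)$ vertices is avoided by an $h$-star with centre in $C$ and leaves in one shadow. By (1) and Lemma 7, every atom with $|C|>b$ is loose. An atom is *heavy* if it is not loose and $|C|=b$. All other atoms, including the loose ones, are *light*.

**(M2)** *From each loose atom $C$ we can move up to $\max(0,|C|-b)+\kappa_1$ vertices, its "allowance". A layer cell can send them to any cells of its class. A half can send them to the other half.*

Choose the stars for all atoms first, in increasing order of $|C|$. Since $\kappa$ is large, they can be chosen disjoint from each other and from any $r^2$ tiles chosen beforehand. Use the leaves of a star as one part, and its centre with $h-1$ vertices of the target as another. By typicality and supersaturation, this extends to a labelled tile that avoids all other used vertices.

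Consider the bipartite graph between an atom and one of its shadows. Call a vertex *regular* if it and all its neighbours have degree exactly $h-1$ in this graph. Call the pair *active* if all but $\varepsilon^{2/3}n$ of its vertices are regular. An active pair contains $\Omega(n)$ disjoint $(h-1)$-stars centred on either chosen side.

**Lemma 8.** *If $C$ is not loose and all but $o(n)$ vertices of $C[k]$ have at least $h-1$ neighbours in $C$, then $(C,C[k])$ is active. In particular, a heavy atom forms an active pair with each of its shadows.*

*Proof.* Some set of at most $\kappa$ vertices meets all $h$-stars centred in $C$. At most $2\kappa\varepsilon n$ edges of the pair meet this set. Without those edges, all degrees on $C$ are at most $h-1$. Comparing the edge counts from the two sides gives $\sum_v|\deg v-(h-1)|=O(\kappa\varepsilon n)$. So only $O(\kappa\varepsilon n)$ vertices fail to be regular. ∎

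Call a change of state *robust* if it preserves all layer sums and can be produced by a labelled tile avoiding any given $o(n)$ vertices. Let $\mathcal H$ be the group generated by $h\Lambda$ and the robust changes. Write $\equiv$ for congruence modulo $\mathcal H$.

Every robust change $v$ satisfies $2hv\in h\Lambda$. So a bounded number of further tiles takes any state in $\mathcal H$ into $h\Lambda$. **It therefore suffices to reach a state $\equiv0$.**

Put $\Delta_i=e_{S_i}-e_{T_i}$ for a split class $i$. Call core cells $C\subseteq V_i$ and $D\subseteq V_k$ *$j$-linked* if
$$e_C-e_{A_i^j}\equiv e_D-e_{A_k^j}.$$

**Lemma 9.** *In (a)–(c), suppose that $(A^j_i,A^j_k)$ is active.*

(a) *If $(A_i^{j'},A_k^{j'})$ is also active, where $j'\neq j$, then the "swap" that moves one vertex $A^j_i\to A^{j'}_i$ and one vertex $A^{j'}_k\to A^j_k$ is robust.*

(b) *Joined core cells $C\subseteq V_i$ and $D\subseteq V_k$ are $j$-linked.*

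(c) *A heavy half $C\subseteq V_i$ that is not joined to $X_k$ is $j$-linked to the cell containing $C[k]$.*

(d) *If $(S_i,S_i[k])$ and $(T_i,T_i[k])$ are active, then $\Delta_i\equiv0$ when $X_k$ is unsplit, and $\Delta_i\equiv\pm\Delta_k$ otherwise. In the Catlin case the sign is minus.*

*Proof.* In each tile below, every required edge lies in a listed star, in a core clique, or in a full pair. So we may choose the stars one at a time from families of $\Omega(n)$ disjoint stars, and finish by supersaturation. All stars have $h-1$ leaves.

(a) Use a star centred in $A^j_i$ with leaves in $A^j_k$, and a star centred in $A^{j'}_k$ with leaves in $A^{j'}_i$.

(b) Use a star centred in $A_i^j$ with leaves in $A_k^j$. Add a blown-up $K_{p+1}$ with $h-1$ vertices in $C$, one in $D$, and $h$ in each of its other cells. The moves are $A^j_i\to C$ and $D\to A^j_k$.

(c) Let $C'$ be the other half and $l$ a third class. The pair $(C'[k],C'[l])$ is empty, so $C'[l]$ is full to both $C$ and $C[k]$. Use a star centred in $C$ with leaves in $C[k]$, a star centred in $A_k^j$ with leaves in $A_i^j$, and $h$ vertices of $C'[l]$. This moves one vertex from $C$ to $A^j_i$, and one from $A^j_k$ to the cell containing $C[k]$.

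(d) Use a star centred in $S_i$ with leaves in $S_i[k]$, and a star centred in $T_i[k]$ with leaves in $T_i$. ∎

If $p=r$, then (M0) achieves the Goal. Assume from now on that $p<r$.

By (M0)–(M2), we can send exceptional vertices, allowances, and vertices of unsplit core cells to any cell of their class, using at most two moves each. This gives the following.

**Target principle.** *Let $t\in h\Lambda$ have class sums $N$, with $t(C)=|C|+o(n)$ for every cell. Suppose each non-loose atom currently has size at most $t(C)$, and each loose atom exceeds $t(C)$ by at most its allowance. Then the Goal can be achieved.*

**Proof in regime (II).** Give each atom the value $qh$ and each unsplit core cell the value $pqh$. Then, $\rho$ times, add $h$ to one cell of each class, using exactly one cell of each layer. In the Catlin case with $\rho>0$, choose the halves to get the right parity. If $\rho=0$, the parity is right because $rq$ is even. Non-loose atoms have size at most $b=qh$, so the target principle applies. ∎

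The same argument proves regime (III) outside the Catlin case. Sections 6 and 7 treat regime (I) outside the Catlin case. Section 8 treats the Catlin case in regimes (I) and (III).

## 6. Regime (I) with $p=0$

Here $b=qh+1$ and $\lambda=\rho h-r$. Write $(i,j)$ for $A_i^j$.

For $u\in V_k$ and $l\ne k$, put $\phi_u(l)=j$ if $u$ has fewer than $\sqrt\varepsilon\, n$ neighbours in $(l,j)$. By (1), this defines a partial function. For $u\in(k,j)$ it is identically $j$. Call $u$ *mixed* if $\phi_u$ takes at least two values.

**Helpers.** Let $(i,j)$ be heavy. Let $\sigma$ be a bijection from classes to layers with $\sigma(k)=j$, where $k\ne i$. Suppose $u\in V_k$ has at least $\sqrt\varepsilon\, n$ neighbours in $(i,j)$ and in each $(l,\sigma(l))$ with $l\neq k$.

Choose a neighbour $y\in(i,j)$ of $u$ that is regular for the pair $((i,j),(k,j))$, and take its $h-1$ neighbours in $(k,j)$. Greedily add $h-1$ vertices of $(i,\sigma(i))$, and $h$ vertices of $(l,\sigma(l))$ for each $l\ne i,k$. This is possible because typicality and regularity exclude only $O(\varepsilon^{2/3}n)$ choices at each step. The resulting tile, labelled by $\sigma$, moves $y$ to $(i,\sigma(i))$ and $u$ to $(k,j)$. We call $u$ a *helper*.

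The construction still works if one of the degree conditions on $u$ is replaced by the neighbours it was meant to supply. These are $h-1$ neighbours in $(i,\sigma(i))$, or $h$ neighbours in another $(l,\sigma(l))$, or a regular neighbour $y$ (provided $u\notin(k,j)$).

### Case 1: some class $V_k$ has at least $\kappa_2$ mixed vertices

Choose $\kappa_1$ of them with the same function $\phi$, and let $J$ be its image.

For each $j\in J$, the atom $(k,j)$ is loose or has size at most $b-\kappa_1$. To see this, let $\phi(l)=j$. All but $\kappa_1\sqrt\varepsilon\, n$ vertices of $(l,j)$ miss all the chosen vertices. If $|(k,j)|>b-\kappa_1$, they have at least $h$ neighbours in $(k,j)$, and Lemma 7 applies.

For each $i\ne k$ we choose $j_i\in J$. Then, for every heavy $(i,j)$ with $j\ne j_i$, we move one vertex from $(i,j)$ to $(i,j_i)$, and one vertex of $V_k$ to $(k,j)$.

- If $\phi(i)$ is defined and $(i,\phi(i))$ is heavy, take $j_i=\phi(i)$ and use swaps.
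- Otherwise take any $j_i\in J$ different from $\phi(i)$, and use the chosen vertices as helpers. We need $\sigma$ with $\sigma(k)=j$, $\sigma(i)=j_i$, and $\sigma(l)\ne\phi(l)$ for all $l$. Each remaining class forbids at most one remaining layer. One of them forbids none, because $j_i\in J$. So Hall's theorem gives $\sigma$.

For $i\ne k$, set $t(i,j_i)=(q+\rho)h$, and $t(i,j)=qh$ for $j\neq j_i$. Set
$$t(k,j)=\bigl(q+\rho-\rho\,|\{i:j_i=j\}|\bigr)h.$$
All line sums are $N$. Each cell has gained at most $r-1$ vertices, and $b+r-1\le(q+\rho)h$. For $j\in J$ we have $t(k,j)\ge(q-r^2)h\ge b-\kappa_1+r$. So the target principle applies.

### Case 2: every class has fewer than $\kappa_2$ mixed vertices

Index rows (classes) and columns (layers) by $\mathbb Z_r$. *Mark* the cells $(i,i+a)$ with $0\le a<\rho$. A *rectangle* is a $2\times2$ subarray with one diagonal marked and the other unmarked.

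**Lemma 10.** *There is a family of at most $r^2$ rectangles such that:*

1. *no two rectangles use the same pair of rows;*
2. *each marked cell lies in at most $h-1$ rectangles;*
3. *each unmarked cell lies in exactly one rectangle, except that if $\lambda>0$, one cell in each row may lie in two.*

*Proof.* For $1\le s\le\lceil(r-\rho)/2\rceil$, put $a_s=\lfloor(s-1)/(h-1)\rfloor$. Since $r-\rho\le\rho(h-1)$, we have $a_s\le(\rho-1)/2$. For every $i$ and $s$, take the rectangle with
$$\text{rows } i,\ i+s+a_s\qquad\text{and columns } i+a_s,\ i+\rho-1+s.$$
Its marked cells have offsets (column minus row) $a_s$ and $\rho-1-a_s$. Its unmarked cells have offsets $\rho-1+s$ and $-s$.

The row differences $s+a_s$ are strictly increasing and at most $r/2$. Equality holds exactly when $r-\rho$ is odd, $s$ is the last index, and $a_s=(\rho-1)/2$. In that event the rectangles for $i$ and $i+r/2$ coincide, and we count them once. This proves 1.

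The unmarked offsets cover $\rho,\dots,r-1$. A repetition occurs only for the last $s$, when $r-\rho$ is odd. If also $\lambda=0$, then $\rho$ is odd and $a_s=(\rho-1)/2$, so the two rectangles concerned coincide. This proves 3.

A marked offset other than $(\rho-1)/2$ is used by at most $h-1$ values of $s$. A cell with offset $(\rho-1)/2$, if it is used at all, lies in $r-\rho-(\rho-1)(h-1)\le h-1$ rectangles. This proves 2. ∎

For each rectangle with a heavy unmarked cell we shall find one tile. It will move a vertex out of each heavy unmarked cell of the rectangle. It will add at most one vertex to each of the two marked cells, and none elsewhere. The target principle then applies with $t=(q+1)h$ on marked cells and $t=qh$ on the others.

Let the unmarked cells be $(i,j)$ and $(k,j')$, with $(i,j)$ heavy. If both are heavy, use a swap. Otherwise we need a helper in $V_k$ for some $\sigma$ with $\sigma(k)=j$ and $\sigma(i)=j'$. Call this a *request to $k$*.

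Put $B(l,c)=\{u\in V_k:\phi_u(l)=c\}$, and let $B^-(l,c)$ be the set of its non-mixed vertices. Both sets have size $n+o(n)$. A vertex of $B^-(l,c)$ satisfies all the helper's degree conditions outside layer $c$. By (1), all but $\kappa_2\sqrt\varepsilon\, n$ vertices of $(l,c)$ have at least
$$|B(l,c)|-b+h-1\tag{5}$$
neighbours in $B^-(l,c)$.

If $|B(i,j')|\ge b$, Lemma 7 gives a helper with $h-1$ neighbours in $(i,j')$. Otherwise call the request *short*.

Suppose there are $s$ short requests to $k$, and fix one of them. Their rows $i$ are distinct. Their columns $j'$ are unmarked in row $k$, and are distinct apart from at most one repetition when $\lambda>0$. So we can choose $\sigma$ for the fixed request such that $\sigma(i)=j'$ holds for at least $s-\lambda$ of the short requests.

Consider the $r$ sets $B(i,j)$ and $B(l,\sigma(l))$ for $l\neq k$.

- If some $|B(l,\sigma(l))|>b$, then (5) and Lemma 7 give a helper with $h$ neighbours in $(l,\sigma(l))$.
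- If $|B(i,j)|>b$, then by (5) most regular $y\in(i,j)$ have a neighbour in $B^-(i,j)\setminus(k,j)$. This neighbour is a helper.
- Otherwise at least $N-rb+(s-\lambda)=s$ vertices of $V_k$ lie outside all $r$ sets. Each of them is a helper.

First choose distinct helpers for all requests that fall under the last alternative. Every other alternative allows us to avoid any $r^3h$ given vertices. So the tiles can be chosen disjoint. ∎

## 7. Regime (I) with $p\ge2$, outside the Catlin case

In this section and the next, we *release* $\max(0,|C|-b+1)$ vertices from each loose atom $C$. Released and exceptional vertices are called *free*. By (M0) and (M2), each free vertex can be put in any core cell of its class. By (M1), it can also be used to increase a layer cell.

Before the free vertices are placed, heavy atoms have size $b$ and light atoms have size at most $b-1$.

In regime (I), we *normalise* by raising every light atom to size $qh$. In an unsplit class, put all free vertices in $X_i$ and use (M1). In a split class, use the free vertices. This leaves
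$$\rho h-\#\{\text{heavy atoms of the class}\}\ge0$$
*spare* free vertices in that class. Every layer now has total size at most $rb\le N$.

### Case 1: some $A_k^j$ is heavy and $X_k$ is unsplit

By Lemmas 5(b) and 9(b), each class $i\ne k$ has a core cell $R_i$ that is $j$-linked to $X_k$. By Lemma 9(b,c), every heavy half is also $j$-linked to $X_k$. Put the spare vertices in the cells $R_i$. Raise each layer to total $N$ by (M1) moves in class $k$.

Modulo $\mathcal H$, we can now move one vertex from each heavy half other than $R_i$ to $R_i$. For each heavy $A_i^{j'}$ with $i\ne k$, Lemma 9(a,b) gives
$$e_{A_i^{j'}}-e_{A_k^{j'}}\equiv e_{A_i^j}-e_{A_k^j}\equiv e_{R_i}-e_{X_k}.$$
So we can also move one vertex $A_i^{j'}\to R_i$ together with one vertex $X_k\to A_k^{j'}$.

All atoms outside $V_k$, other than the $R_i$, now have size $qh$. The class and layer sums are $N$, so all remaining entries are multiples of $h$. Hence the state is $\equiv0$.

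### Case 2: all heavy layer cells lie in split classes

Let $I_j=\{i:A_i^j\text{ is heavy}\}$. For distinct $i,k\in I_j$, the halves of $X_i$ and $X_k$ can be paired so that both pairs are $j$-linked. For non-twins this follows from Lemmas 5(c) and 9(b). For twins, paired halves are joined to a common cell of a third class, by Lemma 5(b,c), so both are $j$-linked to that cell. In particular, $\Delta_i\equiv\pm\Delta_k$.

Raise layer $j$ to total $N$ by $\rho h-|I_j|$ moves (M1) into a single cell. If $I_j\ne\emptyset$, choose a heavy cell. If $I_j=\emptyset$, take all these vertices from one core cell. Using the links, we can make every layer cell a multiple of $h$, working modulo $\mathcal H$. This changes the core only in classes that have a heavy layer cell.

Call a class *unsettled* if it has a heavy layer cell or two heavy halves. In every other split class, choose a light half and put the spare vertices in the other half. However the remaining spare vertices are placed, the state is
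$$\equiv\sum_{i\text{ unsettled}}c_i\Delta_i$$
for some integers $c_i$. Also $h\Delta_i\equiv0$, since we are not in the Catlin case.

Group the unsettled classes by the equivalence relation $\Delta_i\equiv\pm\Delta_k$. A spare vertex can be put in either half, and an (M1) move can take its vertex from either half. Each such *choice* alters the coefficient of its own group by $\pm1$. So it suffices to have $h-1$ choices in each group.

First suppose that every split class has a spare vertex. A group containing a nonempty $I_j$ has at least $(\rho h-|I_j|)+|I_j|\ge h$ choices. Any other group contains a class with two heavy halves. By Lemma 9(d) it is then the only group, so all $I_j$ are empty. In that event, raise layer 1 in this class, which gives $\rho h$ choices.

Now suppose that a split class $k$ has no spare vertex. Then $\rho h=r$, and all atoms of $V_k$ are heavy. If some class is unsplit, Lemma 9(d) gives $\Delta_k\equiv0$. It then gives $\Delta_i\equiv0$ for every split class $i$, and we are done.

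So let all classes be split. By Lemmas 5(c) and 9(b,c), we can name the halves so that $S_i$ is $j$-linked to $S_k$ and $T_i$ to $T_k$, for all $i\neq k$ and all $j$. Arrange the cells in an $r\times r$ array whose last two columns are $S$ and $T$. These links and the swaps with class $k$ show that $\mathcal H$ contains every integer array with zero line sums.

Place the free vertices so that every cell has size $b=N/r$. This state has the same line sums as the array in $h\Lambda$ that has $(q+1)h$ on $\rho$ cyclic diagonals and $qh$ elsewhere. So it is $\equiv0$. ∎

## 8. The Catlin case in regimes (I) and (III)

In both regimes, $\lambda+r\ge h$ and $b-1\le qh$. All pairs $S_i,S_k$ are joined, as are all pairs $T_i,T_k$. Also $S_i[k]=T_k$ and $2h\Delta_i\equiv0$. We use three further facts.

- If $(A_i^j,A_k^j)$ is active, then $\Delta_i\equiv\Delta_k$, by Lemma 9(b).
- A class has at least $\lambda$ more free vertices than light atoms.
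- If $V_i$ has a loose atom, we can add one of $\pm\Delta_i$ to the state up to $2h$ times. For a loose half this is (M2). For a loose layer cell, combine $A_i^j\to T_i$ with $S_i\to A_i^j$.

**Lemma 11.** *Suppose no atom is loose and there are $O(1)$ exceptional vertices. Fix $i\ne k$. Let $\mathcal Y$ consist of $S_i$, $T_i$ and one cell from each layer, one in each class other than $i,k$. Let $\iota$ be the number of $Y\in\mathcal Y$ for which $(Y,Y[k])$ is not active. Then there is a set $U$ of $\lambda+\iota$ exceptional vertices of $V_k$ with the following properties.*

(a) *If $(S_i,T_k)$ is active, each $u\in U$ lies in a tile that moves $u$ to $T_k$ and one vertex from $S_i$ to $T_i$.*

(b) *If $|U|\ge h$ and $0\le x\le h$, some tile moves $h$ vertices of $U$ to $T_k$ and $x$ vertices from $S_i$ to $T_i$.*

*Outside $U$, these tiles can avoid any $o(n)$ vertices.*

*Proof.* If $(Y,Y[k])$ is active, let $Y'$ be the set of regular vertices of $Y$. Otherwise let $Y'$ be the set of vertices of $Y$ with at most $h-2$ neighbours in $Y[k]$. By Lemma 8, $|Y'|=\Omega(n)$ in both cases. Shrink $Y'$ by a constant factor so that all its vertices have the same exceptional neighbours.

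Take one vertex from each $Y'$. By (1), these $r$ vertices have at least $\lambda+r(h-1)$ common neighbours in $V_k$. The sets $Y[k]$ are exactly the cells of $V_k$, so at most $r(h-1)-\iota$ of these neighbours lie in cells. This gives a set $U$ that is complete to every $Y'$.

For (a), use $u$, an $(h-1)$-star centred in $S_i'$ with leaves in $T_k$, and $h-1$ vertices of $T_i'$. For (b), use $h$ vertices of $U$, $x$ vertices of $S_i'$ and $h-x$ vertices of $T_i'$. In both cases take the other parts from the remaining sets $Y'$. ∎

### Case 1: some layer cell is heavy

All $\Delta_i$ are congruent to one vector $\Delta$. Use (M1) to raise each layer to total $N$. In layers with no heavy cell, do this so that all entries are multiples of $h$. In the other layers, Lemma 9(b) lets us arrange the same modulo $\mathcal H$.

After the free vertices are placed in halves, the state is therefore $\equiv c\Delta$ for some integer $c$. If there are $F$ free vertices, their placements give $F+1$ consecutive values of $c$. We are done if $F\ge2h-1$ or if some atom is loose. Note that
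$$F\ge r\lambda+2r-\#\{\text{heavy halves}\}\ge2h-\#\{\text{heavy halves}\}.$$

*Suppose two heavy halves have the same letter*, say $S_i$ and $S_{i'}$. We may assume that a heavy layer cell $A_{k_0}^j$ has $k_0\ne i$. Choose distinct classes $k,l\ne i$ with $i',k_0\in\{k,l\}$.

A regular vertex in a shadow of $S_{i'}$ has $b-h+1$ non-neighbours in $S_{i'}$. By (1), it is adjacent to every vertex of $T_{i'}$. Hence there are $\Omega(n)$ disjoint configurations consisting of a vertex $w\in S_i$, its $h-1$ neighbours in $T_k$, and a neighbour of $w$ in $T_l$ adjacent to all of those.

Add an $(h-1)$-star centred in $A_k^j$ with leaves in $A_l^j$, and $h-1$ vertices of $T_i$. This gives the robust change
$$S_i\to T_i,\qquad A_k^j\to T_k,\qquad T_l\to A_l^j .$$
The last two moves together are $\equiv0$, by Lemma 9(b). So $\Delta\equiv0$, and we are done.

*Otherwise* there are at most two heavy halves. We may assume that $F=2h-2$, no atom is loose, and some $S_i$ is heavy. Take any $k\ne i$. If $(T_i,S_k)$ is active, Lemma 9(d) gives $2\Delta\equiv0$, and two consecutive values of $c$ suffice.

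If it is not active, use one tile from Lemma 11(a), and put all other free vertices in $T$-halves. This extends the interval of $2h-1$ attainable values of $c$ by one, which suffices.

### Case 2: no layer cell is heavy, and some class $i$ has two heavy halves

By Lemma 9(d), $\Delta_k\equiv-\Delta_i$ for all $k\ne i$. Use (M1) to raise the layer cells to multiples of $h$ with layer totals $N$, and place the free vertices in halves. The state is $\equiv c\Delta_i$.

There are at least $N-r(b-1)=\lambda+r$ moves (M1), and at least $r(\lambda+1)$ free vertices. Each offers a choice of half. These at least $2h$ choices give every residue of $c$ modulo $2h$.

### Case 3: no layer cell is heavy, and every class has a light half

In regime (I), normalise as in Section 7. In each class choose a light half, and put the spare vertices in the other half. All entries are now multiples of $h$. Raise the layers to total $N$ by (M1), in batches of $h$ moves between the same two cells. Taking one batch from the opposite half changes the parity in the definition of $\Lambda$. So one of the two resulting states lies in $h\Lambda$.

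It remains to treat regime (III). Here $qh\mathbf 1\pm h\Delta_i\in h\Lambda$ for every $i$. We can always reach the state $qh\mathbf 1$, so we are done if some atom is loose. Assume that none is.

Put $d=\lceil h/r\rceil$. The *deficit* $qh-|C|$ of an atom is $d-1$ if it is heavy, and at least $d$ otherwise. Let $\alpha_i$ be the total deficit of $S_i$ and the layer cells of $V_i$. Define $\beta_i$ in the same way with $T_i$. By (M0) and (M1), we can reach every state
$$qh\mathbf 1+\sum_i x_i\Delta_i\qquad\text{with } -\alpha_i\le x_i\le\beta_i .$$
So we may assume that all $\alpha_i,\beta_i<h$. In particular, there are $O(1)$ exceptional vertices.

Take two of the numbers $\alpha_i,\beta_i$ $(1\le i\le r)$. If their halves are not both heavy, then their sum is at least
$$2(r-1)d-1\ge rd\ge h.\tag{6}$$
Every class has a light half. So (6) finishes the proof if $\Delta_i\equiv\pm\Delta_k$ for some $i\ne k$. We may therefore assume that no pair within a layer is active, and that $(S_i,T_k)$ and $(T_i,S_k)$ are never both active.

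*Suppose some $(S_i,T_k)$ is active.* We may assume that $S_i$ and $T_k$ are not both heavy. Indeed, if they are, take a third class $l$. Then $(S_i,T_l)$ is active. Also $T_l$ is light, since otherwise $(T_k,S_l)$ and $(T_l,S_k)$ would both be active. So we can replace $k$ by $l$.

Lemma 11 gives $|U|\ge\lambda+r-1\ge h-1$. Use $h-\alpha_i\le h-1$ tiles from Lemma 11(a). They let us reach $x_i=-h$. They commit $h-\alpha_i$ exceptional vertices to $T_k$, and $h-\alpha_i\le\beta_k$ by (6). So we can still take $x_k=0$, and likewise $x_l=0$ for all other $l$. This state lies in $h\Lambda$.

*Finally, suppose no pair is active.* Lemma 11 gives $|U|\ge h$ for all $i\ne k$. Use one tile from Lemma 11(b) for each of $(i,k)=(1,2),(2,3),(3,1)$, choosing $x$ to reduce $S_i$ to size $(q-1)h$. In these three classes, put the other exceptional vertices in $T_i$, and raise the layer cells to size $qh$ from $T_i$. In all other classes take $x_i=0$.

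The state is $qh\mathbf 1-h(\Delta_1+\Delta_2+\Delta_3)$. It lies in $h\Lambda$ because $rq-3$ is even.

The Goal is achieved in every case. This contradicts the choice of the counterexamples and proves Theorem 1. ∎
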